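\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\oct}{v_{\mathrm{oct}}}
\newcommand{\cut}{\backslash\!\backslash}

\title{Minimal volume level links and Agol's conjecture on many cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agol conjectured that the least volume of an orientable hyperbolic 3-manifold with $n$ cusps is asymptotic to $n\cdot\oct$, where $\oct$ is the volume of the regular ideal octahedron. We prove this for complements of links whose components lie on parallel copies of a Heegaard surface of genus $o(\sqrt n)$. For links whose components lie on fibres of a surface bundle we find the exact minimum, with no restriction on the genus: such a link with $k$ components has volume at least $k\cdot\oct$, and equality occurs for every $k$.
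\end{abstract}

\maketitle

\section{Introduction}
A link $L$ in a compact orientable 3-manifold $Y$ is {\it hyperbolic} if the interior of $Y-L$ carries a complete hyperbolic metric of finite volume. We denote this volume by $\vol(L)$. Let $v_n$ be the least volume of an orientable hyperbolic 3-manifold with $n$ cusps, or equivalently of an $n$-component hyperbolic link in a closed manifold. The values $v_1, v_2$, and $v_4$ were found in \cite{CM, Agol, Yoshida}, and \cite{Zhang} treats a class of manifolds with three cusps. Schmalian \cite{Schmalian} gave an algorithm that approximates $v_n$, as well as the analogous minimum in a prescribed ambient manifold, for any one value of $n$. This leaves open how the minimum grows with $n$. Write $\oct=3.6638\ldots$ for the volume of the regular ideal octahedron.

\begin{conjecture}[Agol {\cite[Conjecture 4.1]{Agol}}]\label{conj:agol}
$\lim_{n\to\infty} v_n/n=\oct$.
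\end{conjecture}

Cyclic covers of the Whitehead link complement show that $v_n\leq (n-1)\cdot\oct$ for $n\geq 2$, so the content of the conjecture is the lower bound. The classical estimate of Adams \cite{Adams} is $v_n\geq 1.0149\cdot n$. We obtain the conjectured constant for the following class of links.

\begin{definition}
Let $\Sigma$ be a Heegaard surface of $Y$ or a fibre of a fibration $Y\to S^1$, and let $\Sigma\times I\subset Y$ be a collar. A link is {\it level} with respect to $\Sigma$ if it can be isotoped so that each component lies in one of the surfaces $\Sigma\times\{t\}$.
\end{definition}

Different components may lie at different heights, and their projections to $\Sigma$ may cross arbitrarily. Every link in a closed manifold is level with respect to some Heegaard surface, for instance the boundary of a neighbourhood of the link together with a tunnel system.

\begin{theorem}\label{thm:asymptotic}
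For $n\geq 1$ and $g\geq 2$, let $v_{n,g}$ be the least volume of an $n$-component hyperbolic link that is level with respect to a genus $g$ Heegaard surface of a closed orientable 3-manifold. Then
$$(n-9g^2)\cdot\oct<v_{n,g}<n\cdot \oct.$$
In particular, $v_{n,g}/n\to\oct$ as $n\to\infty$ whenever $g=o(\sqrt n)$.
\end{theorem}

More precisely, we prove the following lower bound.

\begin{theorem}\label{thm:heegaard}
Let $L$ be an $n$-component hyperbolic link that is level with respect to a Heegaard surface of genus $g\geq 2$ in a closed orientable 3-manifold. Then $\vol(L)\geq \big(n-(3g-3)(3g-2)\big)\cdot\oct$.
\end{theorem}

In a surface bundle the error term disappears, whatever the genus.

\begin{theorem}\label{thm:bundle}
Let $Y$ be a compact orientable surface bundle over the circle, possibly with boundary. Let $L\subset Y$ be a $k$-component hyperbolic link that is level with respect to the fibre. Then $\vol(L)\geq k\cdot\oct$. For each $k\geq 1$ there is such a link with $\vol(L)=k\cdot \oct$.
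\end{theorem}

This is exactly the inequality that Conjecture \ref{conj:agol} predicts for these links, because the $d$-fold cyclic cover of $Y-L$ dual to the fibre has at least $dk$ cusps. By a theorem of Otal, short geodesics in a hyperbolic surface bundle form a level link. So the conjectured bound holds for all finite-volume geometric limits of closed surface bundles of bounded genus.

\begin{corollary}\label{cor:limit}
Let $M$ be an orientable hyperbolic 3-manifold with $n$ cusps. Suppose $M$ has a sequence of closed Dehn fillings that fibre over the circle with fibres of bounded genus, and that the lengths of the filling slopes tend to infinity on every cusp. Then $\vol(M)\geq n\cdot\oct$.
\end{corollary}

Souto states an analogue of Otal's theorem for strongly irreducible Heegaard surfaces \cite[Theorem 8.3]{Souto}. We do not use it, but it indicates that the links of Theorem \ref{thm:heegaard} play the same role for manifolds of bounded Heegaard genus.

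We do not prove Conjecture \ref{conj:agol} in full. What remains is the case of $n$-component links that are level only with respect to Heegaard surfaces whose genus is at least of order $\sqrt n$.

All of the lower bounds above are deduced from one estimate for links on two levels. In it, $S^1=\mathbb R/\mathbb Z$ and $V$ denotes simplicial volume, scaled to agree with hyperbolic volume.

\begin{proposition}\label{prop:key}
Let $S$ be a compact orientable surface. Let $A\subset S$ be a multicurve with $|A|$ components such that every component of $S-A$ has negative Euler characteristic. Let $b\subset S$ be a simple closed curve with non-zero geometric intersection number with each component of $A$. Then the exterior $Z(S,A,b)$ of $(A\times\{0\})\cup(b\times\{\tfrac12\})$ in $S\times S^1$ satisfies
$$V(Z(S,A,b))\geq 2|A|\cdot\oct.$$
\end{proposition}

Volumes of level links have been studied before. Agol \cite{AgolSmall} computed them when the curves are those of a path in the pants complex. Brock \cite{Brock} and Cremaschi, Rodr\'iguez-Migueles, and Yarmola \cite{CRY} compare volumes, of mapping tori and of stratified links respectively, to distances in the pants graph, up to constants that depend on the surface. As in \cite{Agol, Yoshida}, our geometric input consists of the inequalities of Agol--Storm--Thurston and Miyamoto. Several further ideas are adapted from earlier work. The stretching in Section \ref{section:bundles} is an explicit form of the annular compressions of \cite{Agol}, and the thinning in Section \ref{section:heegaard} is modelled on \cite{ST}. Rodr\'iguez-Migueles \cite{RM} bounds volumes by cutting along vertical tori and counting classes of arcs, and Atkinson \cite{Atkinson} applies Miyamoto's inequality to one colour class of faces of a right-angled polyhedron. Both ideas appear in Section \ref{section:key}.

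\tableofcontents

\subsection{Conventions}
\begin{itemize}
\item[-] Surfaces and 3-manifolds are orientable. A compact 3-manifold is {\it hyperbolic} if its interior has a complete hyperbolic metric of finite volume.
\item[-] Fibres and Heegaard surfaces are connected. Other surfaces need not be, and such a surface is {\it $\pi_1$-injective} if each of its components is.
\item[-] The {\it exterior} of a subset is the complement of an open regular neighbourhood.
\item[-] For a properly embedded surface $F\subset X$, we write $X\cut F$ for $X$ cut along $F$. We write $D_FX$ for the double of $X\cut F$ along the two copies of $F$ in its boundary.
\item[-] $\iota(a,b)$ is the geometric intersection number of two curves.
\item[-] After a small isotopy, distinct components of a level link lie at distinct heights. We always assume this.
\end{itemize}

\section{Preparatory Results}

\subsection{Simplicial Volume}
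For a compact 3-manifold $X$ whose boundary consists of tori, let $V(X)$ be its relative Gromov norm multiplied by the volume of the regular ideal tetrahedron.

\begin{theorem}[\cite{Gromov}, \cite{Soma}, {\cite[Section 6.5]{Thurston}}]\label{thm:simplicial}
If $X$ is hyperbolic then $V(X)=\vol(X)$, and if $X$ is Seifert fibred then $V(X)=0$. If $X$ is obtained from $X_1,\ldots,X_r$ by identifying boundary tori in pairs, then $V(X)\leq\sum_j V(X_j)$, with equality when these tori are incompressible. In particular, Dehn filling does not increase $V$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2]{Miyamoto}}]\label{thm:miyamoto}
Let $G$ be a complete finite-volume hyperbolic 3-manifold with totally geodesic boundary, possibly with cusps of rank one or two. Then $\vol(G)\geq-\chi(G)\cdot\oct$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 9.1]{AST}}]\label{thm:AST}
Let $X$ be hyperbolic and let $F\subset X$ be a properly embedded $\pi_1$-injective surface without sphere or disc components. Then $2\vol(X)\geq V(D_FX)$.
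\end{theorem}

We also need the following routine extension to manifolds that are not hyperbolic.

\begin{lemma}\label{lemma:cut}
Let $X$ be a compact, connected, irreducible 3-manifold whose boundary is a non-empty union of incompressible tori. Let $F\subset X$ be a properly embedded $\pi_1$-injective surface whose components have negative Euler characteristic. Then $2V(X)\geq V(D_FX)$.
\end{lemma}

\begin{proof}
Isotope $F$ to meet the JSJ-tori of $X$ in as few curves as possible. For each JSJ-component $X_j$, the surface $F_j:=F\cap X_j$ is then $\pi_1$-injective and has no disc, sphere, or boundary-parallel annulus among its components. If $X_j$ is hyperbolic, then $V(D_{F_j}X_j)\leq 2V(X_j)$ by Theorem \ref{thm:AST}. If $X_j$ is Seifert fibred, then $F_j$ is isotopic to a vertical or a horizontal surface \cite[Proposition 1.11]{Hatcher}. In both cases $D_{F_j}X_j$ is Seifert fibred, so the same inequality holds. The manifold $D_FX$ is obtained by gluing the $D_{F_j}X_j$ along tori. Hence Theorem \ref{thm:simplicial} gives $V(D_FX)\leq\sum_j 2V(X_j)=2V(X)$.
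\end{proof}

\subsection{Heegaard Surfaces}
A {\it compression body} $W$ is obtained from $H\times[0,1]$, for $H$ a closed connected surface, by attaching 2-handles to $H\times\{0\}$ and capping some of the resulting spheres with balls. Its {\it outer boundary} is $H\times\{1\}$, and the rest of $\partial W$ is its {\it inner boundary} $\partial_-W$. Attaching a 2-handle or a ball to $\partial_-W$ yields another compression body. A {\it Heegaard surface} $H$ of a compact connected 3-manifold $X$ divides $X$ into two compression bodies with outer boundary $H$. We set
$$\kappa(X,H):=\tfrac12\chi(\partial X)-\chi(H).$$

\begin{lemma}\label{lemma:kappa}
Suppose $\partial X$ is non-empty and contains no sphere. Then $\kappa(X,H)\geq 0$ and $\partial X$ has at most $\kappa(X,H)+2$ components. If $\kappa(X,H)=0$, then $X$ is a solid torus or is $H\times I$.
\end{lemma}

\begin{proof}
The hypothesis implies that $H$ is not a sphere. For each of the two compression bodies $W$, let $e(W):=\frac12(\chi(\partial_-W)-\chi(H))$. These two numbers sum to $\kappa(X,H)$. If $\partial_-W=\emptyset$, then $W$ is a handlebody of genus $e(W)+1\geq 1$. Otherwise $W$ is obtained from $\partial_-W\times I$ by attaching $e(W)$ 1-handles, so $\partial_-W$ has at most $e(W)+1$ components. All three claims follow.
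\end{proof}

We use Haken's lemma for discs in the following form.

\begin{theorem}[{\cite[Lemma 1.1]{CG}}]\label{thm:haken}
Let $H$ be a Heegaard surface of $X$, where $\partial X$ contains no sphere. Let $\gamma\subset\partial X$ be an essential simple closed curve that bounds a disc in $X$. Then $\gamma$ bounds a disc $D$ meeting $H$ in a single circle, such that compressing $H$ along the subdisc of $D$ bounded by this circle gives a Heegaard surface for each component of $X\cut D$.
\end{theorem}

\subsection{Short Geodesics}

\begin{theorem}[\cite{Otal}]\label{thm:otal}
For each $g\geq 2$ there is $\varepsilon>0$ with the following property. In a closed hyperbolic 3-manifold that fibres over the circle with fibre of genus $g$, the primitive closed geodesics of length less than $\varepsilon$ form a link that is level with respect to the fibre.
\end{theorem}

\section{Level Links in Surface Bundles}\label{section:bundles}
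Here we deduce Theorem \ref{thm:bundle} and Corollary \ref{cor:limit} from Proposition \ref{prop:key}, whose proof is postponed to Section \ref{section:key}. We begin with the links that attain the bound.

\begin{example}\label{ex:whitehead}
Let $\Sigma$ be a one-holed torus, let $c\subset\Sigma$ be a non-separating curve, and let $\phi$ be an orientation-preserving homeomorphism with $\iota(c,\phi(c))=1$. In the mapping torus $Y_k$ of $\phi^k$, place the curves $c,\phi(c),\ldots,\phi^{k-1}(c)$ on successive fibres to obtain a level link $L_k$. These $k$ fibres meet $Y_k-L_k$ in thrice-punctured spheres. By \cite{AgolSmall}, the link $L_k$ is hyperbolic, and the region between two consecutive thrice-punctured spheres is built from one regular ideal octahedron. Thus $\vol(L_k)=k\cdot\oct$.
\end{example}

To prove the lower bound, we stretch each component of the link upwards until it is about to hit a curve that it crosses. Proposition \ref{prop:key} then provides a volume of $\oct$ for each component at the height where it is stopped.

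\begin{proof}[Proof of Theorem \ref{thm:bundle} assuming Proposition \ref{prop:key}]
In view of Example \ref{ex:whitehead}, only the inequality needs proof, and we may assume $k\geq 1$. Let $\Sigma$ be the fibre and let $M$ be the exterior of $L$. As $M$ is hyperbolic, each component of $L$ is essential and non-peripheral in its fibre. A fibre missing $L$ is non-separating and $\pi_1$-injective in $M$, so it is not a torus. Hence $\chi(\Sigma)<0$.

Parametrise the infinite cyclic cover of $Y$ as $\Sigma\times\mathbb R$, so that the deck group shifts heights by multiples of $k$ and the preimage of $L$ is $\tilde L=\bigcup_{i\in\mathbb Z}c_i\times\{i\}$. The space of hyperbolic metrics on $\Sigma$ with geodesic boundary is path-connected. So we may choose such metrics on the fibres $\Sigma\times\{t\}$, depending smoothly on $t$ and invariant under the deck group. Let $c_i(t)$ be the geodesic isotopic to $c_i$ at height $t$. After an isotopy of $L$ we have $c_i=c_i(i)$.\\

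{\bf Claim 1.} Suppose $i<l$ and $\iota(c_i,c_r)=0$ for all $i<r<l$. Then $c_l$ is not isotopic to $c_i$.

Proof of Claim 1: Otherwise, take the least such $l$ for the given $i$. For $i<r<l$ the geodesics $c_i(r)$ and $c_r$ are disjoint. So the curves $c_i(t)\times\{t\}$ with $i\leq t\leq l$ sweep out an annulus that joins two distinct components of $\tilde L$ and whose interior misses $\tilde L$. These components correspond to distinct cusps of a cover of $M$. Essential loops in distinct cusps of a complete hyperbolic manifold are never freely homotopic, which proves the claim.\\

{\bf Claim 2.} For each $i$ there is $j>i$ with $\iota(c_i,c_j)>0$.

Proof of Claim 2: If this fails for $i$, then by periodicity it fails for $i+k,i+2k,\ldots$ as well. So the curves $c_i,c_{i+k},c_{i+2k},\ldots$ have pairwise intersection number zero, and two of them are isotopic. This contradicts Claim 1.\\

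Let $j(i)$ be the least $j$ as in Claim 2 and consider the annuli
$$\alpha_i:=\bigcup_{i\leq t\leq j(i)-1/4}c_i(t)\times\{t\}.$$
If $i<l$ and the ranges of heights of $\alpha_i$ and $\alpha_l$ overlap, then $l<j(i)$. In that case $\iota(c_i,c_l)=0$ and, by Claim 1, the geodesics $c_i(t)$ and $c_l(t)$ are distinct. Hence the $\alpha_i$ are pairwise disjoint. They are permuted by the deck group, so they project to $k$ disjoint embedded annuli in $Y$. Each of these has a component of $L$ as a boundary circle, and so we may identify $M$ with their exterior.

Let $F\subset M$ be the intersection of $M$ with the $k$ fibres at half-integer heights. At height $j-\frac12$ this is the exterior in $\Sigma$ of the multicurve
$$P_j:=\{c_i(j-\tfrac12)\mid i<j\leq j(i)\}.$$
The components of $P_j$ are disjoint geodesics in the interior of $\Sigma$. So each component of $F$ has negative Euler characteristic and is $\pi_1$-injective in $Y$, and therefore in $M$.

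Let $A_j\subset P_j$ consist of the curves with $j(i)=j$, and let $S_j$ be the exterior in $\Sigma$ of the remaining curves of $P_j$. Between heights $j-\frac12$ and $j+\frac12$ the annuli behave as follows:
\begin{itemize}
\item[-] those corresponding to $P_j-A_j$ run from the bottom to the top;
\item[-] those corresponding to $A_j$ start at the bottom and stop at height $j-\frac14$;
\item[-] the annulus $\alpha_j$ starts at height $j$ and runs to the top.
\end{itemize}
This part of $M\cut F$ is thus $S_j\times I$ with a groove along $A_j$ in the bottom and a groove along $c_j$ in the top. Its double along $F$ is $Z(S_j,A_j,c_j)$. Every curve of $A_j$ has non-zero intersection number with $c_j$, so Proposition \ref{prop:key} applies. Each component of $L$ contributes one curve to exactly one of $A_1,\ldots,A_k$. Theorem \ref{thm:AST} now gives
$$2\vol(L)\geq V(D_FM)=\sum_{j=1}^kV(Z(S_j,A_j,c_j))\geq \sum_{j=1}^k2|A_j|\cdot\oct=2k\cdot\oct.$$
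\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
By the hyperbolic Dehn filling theorem \cite[Section 5.8]{Thurston}, the fillings are eventually hyperbolic, and the $n$ core curves are disjoint simple geodesics whose lengths tend to zero. By Theorem \ref{thm:otal}, the cores form a level link in some filling. The complement of this link is $M$, so Theorem \ref{thm:bundle} applies.
\end{proof}

The same construction works in a product region, at the cost of those curves that reach its top.

\begin{proposition}\label{prop:stacks}
Let $L\subset Y$ be a hyperbolic link and let $\Sigma_r\times[1,k_r]$, for $r=1,\ldots,s$, be disjointly embedded in $Y$. Suppose that for each $r$:
\begin{itemize}
\item[-] $\Sigma_r$ is closed and connected of genus $g_r\geq 2$, and $k_r\geq 1$ is an integer;
\item[-] $L$ meets $\Sigma_r\times[1,k_r]$ in exactly $k_r$ components, which are essential curves on the surfaces $\Sigma_r\times\{1\},\ldots,\Sigma_r\times\{k_r\}$, one on each;
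\item[-] $(\Sigma_r\times\{1,k_r\})-L$ is $\pi_1$-injective in $Y-L$.
\end{itemize}
Then $\vol(L)\geq\sum_{r=1}^s\big(k_r-(3g_r-2)\big)\cdot\oct$.
\end{proposition}

\begin{proof}[Proof assuming Proposition \ref{prop:key}]
We may discard the regions with $k_r\leq 3g_r-2$. Consider one of the others, drop the index $r$, and denote its curves by $c_1,\ldots,c_k$. Make these curves geodesic for one hyperbolic metric on $\Sigma$. For $i<k$, let $j(i)$ be the least $j>i$ with $\iota(c_i,c_j)>0$, or $k$ if there is no such $j$. Define $\alpha_i$ for $i<k$ as before. Claim 1 holds with the same proof, so these annuli are disjoint. Do this in every region, and identify the exterior $M$ of $L$ with the exterior of the union of $L$ and all the annuli.

Let $F$ be the intersection of $M$ with the levels at heights $\frac32,\ldots,k-\frac12$ of all the regions. A component of $F$ is $\pi_1$-injective in its region $\Sigma\times[1,k]$, and hence in $(\Sigma\times[1,k])-L$. The latter is $\pi_1$-injective in $Y-L$ because its frontier is. So Theorem \ref{thm:AST} applies to $F$.

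As before, each region contributes the manifolds $Z(S_j,A_j,c_j)$ with $2\leq j\leq k-1$ to $D_FM$, as unions of components. Each of $c_1,\ldots,c_{k-1}$ belongs either to one of $A_2,\ldots,A_{k-1}$ or to $P_k$. The multicurve $P_k$ has at most $3g-3$ components. Thus $\sum_{j=2}^{k-1}|A_j|\geq k-(3g-2)$, and Proposition \ref{prop:key} completes the proof.
\end{proof}

\section{Level Links in Heegaard Splittings}\label{section:heegaard}
We now deduce Theorems \ref{thm:asymptotic} and \ref{thm:heegaard}. The punctured levels of a Heegaard splitting may be compressible, so Proposition \ref{prop:stacks} does not apply to them directly. We will compress them, and use $\kappa$ to bound the number of product regions into which the collar breaks up. Throughout this section, $L$ is an $n$-component hyperbolic link that is level with respect to a Heegaard surface of genus $g\geq 2$ in the closed manifold $Y$.

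\begin{definition}
A {\it frame} is a closed surface $F\subset Y$ containing $L$, together with a Heegaard surface $H_X$ for each component $X$ of $Y\cut F$, such that:
\begin{itemize}
\item[-] each component of $F$ has genus between $1$ and $g$ and contains at most one component of $L$;
\item[-] $\sum_X\kappa(X,H_X)\leq 2g-2$.
\end{itemize}
We call the manifolds $X$ the {\it pieces} of the frame. The {\it size} of the frame is the sum of $2\cdot\mathrm{genus}(F_0)-1$ over the components $F_0$ of $F$.
\end{definition}

The $n$ parallel copies of the Heegaard surface that carry $L$ form a frame. Indeed, its pieces are $n-1$ products, each with $\kappa=0$, and two handlebodies, each with $\kappa=g-1$ for a boundary-parallel Heegaard surface. No component of $L$ bounds a disc with interior in $Y-L$, so the components of $L$ are essential curves in every frame.

\begin{lemma}\label{lemma:thin}
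If $F$ is a frame of least size, then $F-L$ is $\pi_1$-injective in $Y-L$.
\end{lemma}

\begin{proof}
Suppose not. By the loop theorem, some essential simple closed curve $\gamma\subset F-L$ bounds a disc in a piece $X$. Let $F_0$ be the component of $F$ containing $\gamma$. A disc in $F_0$ cannot contain a component of $L$, so $\gamma$ is essential in $F_0$. Take the disc $D\subset X$ provided by Theorem \ref{thm:haken}, and let $F'$ be the result of compressing $F$ along $D$. This surface still contains $L$.

We obtain $Y\cut F'$ from $Y\cut F$ in two steps. First we cut along $D$ and compress $H_X$. This raises the Euler characteristics of both the boundary and the Heegaard surface by $2$, so it lowers $\sum\kappa$ by $1$. Then we attach a 2-handle along the copy of $\gamma$ on the other side of $F_0$. This handle is attached to the inner boundary of a compression body, so the Heegaard surfaces need not change, and $\sum\kappa$ rises by $1$. Hence $\sum\kappa\leq 2g-2$ for $F'$ as well.\\

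{\bf Case 1.} $F_0$ has genus at least $2$. Then $F'$ contains no sphere, so it is a frame of smaller size. This is a contradiction.\\

{\bf Case 2.} $F_0$ is a torus. A component of $L$ in $F_0$ would be parallel to $\gamma$ and would bound a disc, so $F_0\cap L=\emptyset$. Thus $F'$ has exactly one sphere component, and it bounds a ball $B\subset Y-L$. Let $F''$ be obtained from $F'$ by deleting $\partial B$ and all components inside $B$.

Capping a boundary sphere with a ball lowers $\kappa$ by $1$. Consider the component of $Y\cut F'$ that lies in $B$ and meets $\partial B$. Once capped, it is either closed, with $\kappa\geq-2$, or satisfies the hypothesis of Lemma \ref{lemma:kappa}. So before capping it has $\kappa\geq-1$. All other components in $B$ have $\kappa\geq 0$. Passing from $F'$ to $F''$ discards the components in $B$, which raises $\sum\kappa$ by at most $1$. It also caps the component just outside $\partial B$, which lowers $\sum\kappa$ by $1$. So $F''$ is a frame of smaller size than $F$, again a contradiction.
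\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heegaard} assuming Proposition \ref{prop:key}]
Let $F$ be a frame of least size. Call a piece {\it thick} if it has $\kappa\geq 1$. By Lemma \ref{lemma:kappa}, a thick piece has at most $\kappa+2\leq 3\kappa$ boundary components, and no piece has negative $\kappa$. So the thick pieces have at most $6g-6$ boundary components in total. Every other piece is a solid torus or a product.

Define a {\it stack} to be a component of the union of $F$ with those product pieces that are not thick. If a stack closes up, then $Y$ is a surface bundle in which $L$ is level, and Theorem \ref{thm:bundle} gives $\vol(L)\geq n\cdot\oct$. We may therefore assume that each stack is the product of a closed surface with an interval or a point. Each of its two sides faces a thick piece or a solid torus. If the surface has genus at least $2$, then both sides face thick pieces.\\

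{\bf Claim.} A stack of genus $1$ that meets $L$ contains exactly one component of $L$, and one of its sides faces a thick piece.

Proof of Claim: Let $T$ be a torus of $F$ containing a component $c$ of $L$. By Lemma \ref{lemma:thin}, $T$ meets the exterior of $L$ in an incompressible annulus. As $L$ is hyperbolic, this annulus is boundary-parallel. Hence $T$ bounds a solid torus $U\subset Y$ whose interior misses $L$, and $c$ is parallel to the core of $U$. No component of $F$ lies in the interior of $U$, since it would not be $\pi_1$-injective in $Y-L$. So $U$ is a piece, and $T$ is at an end of its stack.

Suppose both sides of the stack faced solid tori. Then $Y$ would be the union of the stack and these two solid tori, and $L$ would be isotopic to one or both of their cores. The exterior of $L$ would be a solid torus or $T^2\times I$, which is impossible. So exactly one side faces a solid torus, and the claim follows.\\

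Let $s$ be the number of stacks of genus at least $2$ that meet $L$, and let $t$ be the number of stacks of genus $1$ that meet $L$. Counting boundary components of thick pieces gives $2s+t\leq 6g-6$. The former $s$ stacks contain $n-t$ components of $L$ in total. In each of them, take the region between the first and the last surface that carries a component of $L$. By Lemma \ref{lemma:thin}, these regions satisfy the hypotheses of Proposition \ref{prop:stacks}. Hence
$$\frac{\vol(L)}{\oct}\geq n-t-s\cdot(3g-2)\geq n-\frac{2s+t}{2}\cdot(3g-2)\geq n-(3g-3)(3g-2).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
The lower bound follows from Theorem \ref{thm:heegaard}. For the upper bound, take $L_n\subset Y_n$ from Example \ref{ex:whitehead}. Dehn fill $\partial Y_n$ along a slope that meets the boundary of the fibre once. There are infinitely many such slopes. For all but finitely many of them, $L_n$ remains hyperbolic and its volume becomes strictly less than $n\cdot\oct$ \cite[Sections 5.8 and 6.5]{Thurston}. The filled manifold is an open book whose pages are one-holed tori, and $L_n$ lies on parallel pages. The boundary of a neighbourhood of a page is thus a genus $2$ Heegaard surface with respect to which $L_n$ is level. Stabilising away from $L_n$ gives such a surface of every genus $g\geq 2$.
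\end{proof}

\section{Links on Two Levels}\label{section:key}
It remains to prove Proposition \ref{prop:key}, which we recall.\\

\noindent
{\bf Proposition \ref{prop:key}.} Let $S$ be a compact orientable surface. Let $A\subset S$ be a multicurve such that every component of $S-A$ has negative Euler characteristic. Let $b\subset S$ be a simple closed curve with non-zero geometric intersection number with each component of $A$. Then $V(Z(S,A,b))\geq 2|A|\cdot\oct$.

\subsection{Proof Sketch}
Suppose for the moment that $A\cup b$ fills $S$. The obvious surface to cut along consists of the two levels that contain the link. It is totally geodesic, and Theorem \ref{thm:miyamoto} gives the bound $2|\chi(S)|\cdot\oct$. This is not enough. If $A$ is a pants decomposition of a closed surface, then $|\chi(S)|=\frac23|A|$.

Instead, we cut along the level containing $A$ and along the vertical annuli over $A$, which are punctured by $b$. For each component $Q$ of $S\cut A$, this leaves $Q\times I$ with some horizontal arcs drilled out. Each isotopy class of arcs lowers the Euler characteristic by one. If $Q$ has $p$ boundary circles on $A$, then $p-1$ classes are needed just to connect these circles, and $Q$ itself contributes at least one more to $-\chi$. So $Q$ accounts for a volume of at least $p\cdot\oct$, and the numbers $p$ sum to $2|A|$. To justify this count, we assemble the relevant hyperbolic structures from right-angled polyhedra.

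\subsection{Antiprisms}\label{subsection:antiprisms}
For $m\geq 3$, let $B_m$ be the right-angled ideal antiprism \cite[Section 6.8]{Thurston}. It has two {\it bases}, which are ideal $m$-gons, and a belt of $2m$ ideal triangles that share an edge alternately with one base and with the other. Four faces meet at each ideal vertex. For example, $B_3$ is the regular ideal octahedron.

We also need a punctured version. In the upper half-space $\{(x,y,z)\mid z>0\}$, take the part of the slab $0\leq y\leq 1$ that lies outside the unit hemispheres centred at $(2r,0,0)$ and $(2r+1,1,0)$, for $r\in\mathbb Z$. Each hemisphere is orthogonal to one wall of the slab and to two other hemispheres, and it contributes an ideal triangle to the boundary of this region. For $m\geq 1$, let $B_m^\circ$ be the quotient of the region by $x\mapsto x+2m$. This is a right-angled polyhedral manifold of finite volume. It has a belt of $2m$ ideal triangles, two bases that are once-punctured ideal $m$-gons, and a rank one cusp joining the two punctures.

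\begin{definition}
Let $Q$ be a compact connected surface and let $\partial_1Q$ be a union of some of its boundary circles. Let $\beta\subset Q$ be a family of disjoint properly embedded arcs with endpoints on $\partial_1Q$. Define $E(Q,\beta)$ to be the exterior of
$$(\beta\times\{\tfrac12\})\cup(\partial_1Q\times\{0,1\})$$
in $Q\times[0,1]$. The {\it face} of $E(Q,\beta)$ is the part of its boundary that lies in $(Q\times\{0,1\})\cup(\partial_1Q\times[0,1])$. The rest of the boundary consists of annuli. So the double $DE(Q,\beta)$ of $E(Q,\beta)$ along its face has toroidal boundary.
\end{definition}

\begin{lemma}\label{lemma:arcs}
Suppose that $\chi(Q)<0$, that the arcs of $\beta$ are essential, and that $\partial_1Q$ consists of $p$ circles, each of which meets $\beta$. Then $V(DE(Q,\beta))\geq 2p\cdot\oct$.
\end{lemma}

\begin{proof}
Deleting an arc from $\beta$ changes $DE(Q,\beta)$ by a Dehn filling, which does not increase $V$. Parallel arcs end on the same boundary circles. So we may assume that no two arcs of $\beta$ are parallel.

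Let $R$ be a component of $Q\cut\beta$. Each boundary circle of $R$ either is a circle of $\partial Q-\partial_1Q$, or is {\it polygonal}: it has $2m$ sides, for some $m\geq 1$, that lie alternately in $\beta$ and in $\partial_1Q$. If $R$ is a disc, then $m\geq 3$. Indeed, $m=1$ would make an arc inessential. If $m=2$, then either two arcs are parallel, or both $\beta$-sides come from the same arc and $Q$ is an annulus.

Define a {\it cell} to be either a disc component of $Q\cut\beta$, or a thin collar of a polygonal boundary circle of one of the other components. Let $Q'\subset Q$ be the union of the cells and let $Q''$ be the closure of $Q-Q'$. No component of $Q''$ is a disc. Let $E'$ be the part of $E(Q,\beta)$ lying over $Q'$, and let $DE'$ be the corresponding part of the double. Then
\begin{equation}\label{eq:split}
DE(Q,\beta)=DE'\cup(Q''\times S^1),
\end{equation}
where the gluing is along tori. Let $G$ be the union of the interior of $E'$ with the interior of its part of the face. In other words, $G$ is $E'$ with its remaining boundary annuli removed.\\

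{\bf Claim.} $G$ has a complete hyperbolic metric of finite volume with totally geodesic boundary.

Proof of Claim: Cut $G$ along $Q'\times\{\frac12\}$ and along $\beta\times[0,1]$. Over each cell $C$ with $2m$ sides we obtain two blocks, which are mirror images of each other. The lower block is the prism $C\times[0,\frac12]$ with certain edges removed: the $\partial_1Q$-sides at height $0$ and the $\beta$-sides at height $\frac12$. If $C$ is a collar, the annulus over its other boundary circle is removed as well. Shrink each removed edge to an ideal vertex. This turns each of the $2m$ vertical rectangles into an ideal triangle. The triangles over $\beta$-sides share an edge with the base at height $0$, and the triangles over $\partial_1Q$-sides share an edge with the base at height $\frac12$. So the block is $B_m$ if $C$ is a disc, and $B_m^\circ$ if $C$ is a collar.

Colour the base at height $\frac12$ and the triangles over $\beta$-sides black. Colour the remaining faces white. Every edge then lies between a black face and a white face. We recover $G$ by gluing the black faces in pairs, and the white faces make up $\partial G$. These gluings can be realised by isometries, since each black base is glued to its mirror image and the other black faces are ideal triangles. Exactly two right angles come together along each edge, so $\partial G$ is totally geodesic.

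It remains to check completeness. A horospherical cross-section of an ideal vertex of a block is a rectangle with two opposite black sides. Choose all these cross-sections so that their black sides have the same small length. The gluing isometries then match them up. The rank one cusp of a block $B_m^\circ$ is glued only to its mirror image, so the cross-sections match there too. This proves the claim.\\

By the claim, each component of $DE'$ is hyperbolic, and their total volume is $2\vol(G)$. The tori in \eqref{eq:split} are incompressible on both sides, because $Q''$ has no disc components. Theorems \ref{thm:simplicial} and \ref{thm:miyamoto} give
$$V(DE(Q,\beta))=2\vol(G)\geq-2\chi(E')\cdot\oct=2\big(|\beta|-\chi(Q')\big)\cdot\oct.$$

Finally, we show that $|\beta|-\chi(Q')\geq p$. Let $Q_0$ be a component of $Q'$. Suppose it contains $p_0$ circles of $\partial_1Q$, $e_0\geq 1$ arcs of $\beta$, and $d_0$ disc cells. The circles and arcs form a graph of Euler characteristic $-e_0$, and each cell is attached to this graph along a single closed path. So the graph is connected, which gives $e_0\geq p_0-1$, and we have $\chi(Q_0)=d_0-e_0$. Each disc cell has at least three $\beta$-sides, so $3d_0\leq 2e_0$ and therefore $\chi(Q_0)\leq-1$. Thus $e_0-\chi(Q_0)\geq p_0$. Every circle of $\partial_1Q$ lies in $Q'$, so summing over the components of $Q'$ completes the proof.
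\end{proof}

\begin{example}
Let $Q$ be a pair of pants. Suppose first that $\partial_1Q$ consists of two circles and that $\beta$ is one arc joining them. There is a single cell, a collar with $m=2$. So $G$ consists of two copies of $B_2^\circ$, each of volume $\oct$, and Lemma \ref{lemma:arcs} is an equality. This is the situation that arises in Example \ref{ex:whitehead}. Suppose instead that $\partial_1Q=\partial Q$ and that $\beta$ consists of two arcs connecting the three circles. Now the single cell is an octagon, $G$ consists of two copies of $B_4$, and $-\chi(G)=3=p$. Pairs of pants of this second kind are the reason that cutting along levels alone is not enough.
\end{example}

\subsection{Proof of Proposition \ref{prop:key}}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We may assume $A\neq\emptyset$. The component of $S$ that contains $b$ also contains $A$, so we may assume $S$ is connected. Give $S$ a hyperbolic metric with geodesic boundary and isotope $A$ and $b$ to be geodesic. This does not change $Z:=Z(S,A,b)$. The manifold $S\times S^1$ is irreducible and no component of the link is null-homotopic in it, so $Z$ is irreducible. As $Z$ has at least two boundary tori, its boundary is incompressible.

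Let $F$ be the intersection of $Z$ with $(S\times\{0\})\cup(A\times S^1)$. These two surfaces meet only along $A\times\{0\}$, which has been removed, so $F$ is properly embedded. Its horizontal components are copies of the components of $S\cut A$. They have negative Euler characteristic and are $\pi_1$-injective in $S\times S^1$, hence in $Z$. For each component $a$ of $A$ there is one further component $F_a:=Z\cap(a\times S^1)$. This is an annulus with $\iota(a,b)\geq 1$ discs removed, so $\chi(F_a)<0$.

Let us check that $F_a$ is $\pi_1$-injective. If not, it has a compressing disc $D\subset Z$. The torus $a\times S^1$ is $\pi_1$-injective in $S\times S^1$, so $\partial D$ bounds a disc $D'$ in this torus. The disc $D'$ is not contained in $F_a$ and cannot contain the essential curve $a\times\{0\}$. So it contains a point $x$ of $b\times\{\frac12\}$. Lift the sphere $D\cup D'$ to the universal cover $\tilde S\times\mathbb R$. The lift of $b\times\{\frac12\}$ through the lift of $x$ is a properly embedded line that misses the lift of $D$. It meets the lift of $D'$ exactly once and transversely, because two distinct geodesics of $\tilde S$ cross at most once. This is impossible, since the lifted sphere bounds a compact region.

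The components of $Z\cut F$ are the manifolds $E(Q,b\cap Q)$. Here $Q$ runs over the components of $S\cut A$, and $\partial_1Q$ consists of the $p_Q$ boundary circles that come from $A$. The copies of $F$ make up exactly the faces of these manifolds. The arcs of $b\cap Q$ are geodesic, hence essential, and by hypothesis they meet every circle of $\partial_1Q$. Since $\sum_Qp_Q=2|A|$, Lemmas \ref{lemma:cut} and \ref{lemma:arcs} give
$$2V(Z)\geq V(D_FZ)=\sum_QV(DE(Q,b\cap Q))\geq\sum_Q2p_Q\cdot\oct=4|A|\cdot\oct.$$
\end{proof}

\end{document}
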